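\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[authoryear,round]{natbib}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{defn}{Definition}

\newcommand{\Dl}{\underline{D}}
\newcommand{\Pl}{\underline{P}}
\newcommand{\Vl}{\underline{V}}
\newcommand{\ql}{q_{\ell}}
\newcommand{\qopt}{q^{\rm OPT}}
\newcommand{\qbm}{q^{\rm BM}}
\newcommand{\Wopt}{W^{\rm OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\QED}{\hfill Q.E.D.\medskip}

\title{\bf Robust Procurement: The Optimal Tariff\\ and the Exact Ranking of Prices and Quantities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks
\maketitle

\begin{abstract}
We solve the procurement problem of Mishra, Patil, and Pavan, in which a Bayesian designer may only propose worst-case optimal mechanisms. Without any regularity assumption, the solution is unique and continuous, and we characterize it by necessary and sufficient conditions. For a class of cost distributions containing all log-concave and all decreasing densities, we obtain the optimal tariff and its value in closed form. Among regular analytic densities, this is exactly the class in which the tariff can be computed unit by unit. The formula yields a necessary and sufficient condition for quantity regulation to dominate price regulation. For every regular distribution, price regulation dominates once the demand shortfall is twice the markup times the maximal slope of demand. The factor two is optimal.
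\end{abstract}

\section{Introduction}

A procurement contract is often drafted by one party and signed off by another. \citet{MPP}, henceforth MPP, add such a second party to the model of \citet{BM82}. The designer has a conjecture about demand and about the distribution of the seller's cost. The authority accepts a mechanism only if no other mechanism has a better worst case. The designer's favorite among the accepted mechanisms is called \emph{robustly optimal}.

MPP determine when the robustly optimal mechanism is the Baron--Myerson mechanism with a floor on quantity. When it is not, their Proposition 2 signs the departure from the Baron--Myerson schedule, and their supplement expresses the departure through an undetermined Lagrange multiplier. Their ranking of price and quantity regulation rests on sufficient conditions (Propositions 4 and 5). In this paper, we compute the mechanism and make the ranking exact.

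We first treat arbitrary cost distributions, dropping the assumption that the virtual cost is increasing. Approval amounts to a ceiling on the payment for each quantity. The optimal tariff follows the ceiling except on a collection of intervals. On each of these, marginal prices solve a scalar problem governed by a single shadow price (Propositions \ref{prop:kkt} and \ref{prop:gaps}).

Our main result, Proposition \ref{prop:formula}, eliminates both the intervals and the shadow prices. For each $\lambda\ge0$, price every unit as if a dollar of marginal price carried an extra cost $\lambda$. Lower the resulting tariff by the smallest lump sum $\varphi(\lambda)$ that brings it under the ceiling. The robustly optimal tariff is the upper envelope of these lowered tariffs, and its payoff is that of the unadjusted $\lambda=0$ prices minus $\int_0^\infty\varphi(\lambda)\dd\lambda$. The formula allows arbitrary demands. It requires a shape condition on the cost distribution, which every log-concave or decreasing density satisfies. Proposition \ref{prop:necessity} shows that, among regular analytic densities, the condition is also necessary for any unit-by-unit rule to exist.

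We then compare instruments. Proposition \ref{prop:ranking} gives a necessary and sufficient condition for quantity regulation to dominate, and shows that the ranking switches at most once as demand uncertainty is scaled up. MPP prove that price regulation dominates when the demand shortfall is at least $N$ times the markup, scaled by the slope of demand. Their $N$ is never below $1+\sqrt2$, and it is unbounded as the density or the shortfall varies across types. Proposition \ref{prop:sharp} replaces it by $2$ and shows that $2$ is best possible. Finally, a price schedule combined with a quantity floor does at least as well as either instrument (Proposition \ref{prop:hybrid}).

\medskip
\textbf{Organization}. Section \ref{sec:model} sets up the problem, Section \ref{sec:opt} solves it, Section \ref{sec:reg} ranks the instruments, and Section \ref{sec:concl} concludes. The longer proofs are collected in the Appendix.

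\medskip
\textbf{Related literature}. The model, the description of the approved mechanisms, and the optimal price regulation are due to MPP. Selection among worst-case optimal policies also appears in \citet{DP22} and \citet{Kam26}. \citet{W74} and \citet{Kang26} compare prices and quantities in other environments, and combining the two is an idea of \citet{RS76}.

The conditions in Proposition \ref{prop:kkt} have the form familiar from \citet{J00}. \citet{KW24,KW26} combine such multipliers with ironing to solve redistribution problems in which the agent's utility is bounded from below. Here it is bounded from above, a majorization constraint in the sense of \citet{KMS21}. Under regularity, MPP's Supplement I derives necessary conditions of this kind for truncated programs, because the full program has no strictly feasible point. We obtain one bounded multiplier for the full program.

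Pricing each unit separately is the approach of \citet{GLS84}, \citet{Wil93}, and \citet{NS07}, recently extended by \citet{A26}. The ceiling links the units to one another, and our formula resolves this link. The last step of its proof adapts the level-set argument from isotonic regression \citep{BBBB72}.

\section{Model}\label{sec:model}

\subsection{Environment}

A seller can supply $x\in[0,\bar q]$ units at a privately known marginal cost $\theta\in\Theta=[a,b]$, where $0<a<b$. The buyer's value is $V(x)=\int_0^xP$. The inverse demand $P$ is continuous and nonnegative, and it is decreasing where positive.\footnote{``Increasing'' and ``decreasing'' are strict unless qualified by ``weakly.'' Concavity and quasi-concavity are weak unless stated otherwise. We write $y_+=\max\{y,0\}$, and $\theta\pm$ denotes one-sided limits.} The corresponding direct demand $D$ satisfies $D(a)<\bar q$.

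The authority entertains every cost distribution on $\Theta$ and a set of demands with a smallest element $(\Vl,\Pl,\Dl)$, where $\Pl(0)>b$. The designer conjectures one demand $(V^\star,P^\star,D^\star)$ from this set and a distribution $F$ with positive density $f$ on $\Theta$. We set $F=0$ below $a$ and write $\E$ for expectation under $F$. The markup and the virtual cost are
\[
m(\theta)=F(\theta)/f(\theta),\qquad z(\theta)=\theta+m(\theta).
\]
We assume that $z$ is continuous, so $f$ is continuous on $(a,b]$. We call $F$ \emph{regular} if $z$ is increasing. MPP assume regularity throughout; we assume it only where stated. Let
\[
\ql=\Dl(b),\qquad q_h=D^\star(a),\qquad X=[\ql,q_h].
\]

\subsection{Designer's problem}

A mechanism $(q,t)$ specifies a quantity and a transfer for each type, leaving the rent $u(\theta)=t(\theta)-\theta q(\theta)$. It is incentive compatible (IC) and individually rational (IR) exactly when $q$ is weakly decreasing and $u(\theta)=u(b)+\int_\theta^bq$ with $u(b)\ge0$. Its guarantee is $\inf_\theta\{\Vl(q(\theta))-t(\theta)\}$, and the largest attainable guarantee is $G^*=\Vl(\ql)-b\ql$ (MPP, Lemmas 1 and 2). An IC and IR mechanism is therefore \textbf{approved} if and only if
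\begin{equation}\label{eq:ceiling}
t(\theta)\le C(q(\theta))\ \text{ for all }\theta,\qquad\text{where } C(x)=\Vl(x)-G^*=b\ql+\int_{\ql}^x\Pl .
\end{equation}
We call $C$ the \emph{ceiling}. Define
\[
S(\theta)=\int_\theta^b\big(\Dl(y)-q(y)\big)\dd y,\qquad h(x)=\int_{\ql}^x\big(a-\Pl(y)\big)_+\dd y .
\]
The function $h$ is convex, weakly increasing, and continuously differentiable. The following is a variant of MPP's Lemma 3.

\begin{lemma}[approval]\label{lem:approval}
An IC and IR mechanism is approved if and only if $u(b)=0$, $q\ge\ql$, $S\ge0$ on $\Theta$, and $S(a)\ge h(q(a))$.
\end{lemma}

\noindent\emph{Proof}: For $\theta\in\Theta$, the maximum of $C(x)-\theta x$ is $\int_\theta^b\Dl$, attained only at $x=\Dl(\theta)$. Also, $C(x)-ax\le\int_a^b\Dl-h(x)$, with equality for $x\ge\Dl(a)$. These facts give necessity. For sufficiency, let $x=q(\theta)$. If $x\le\Dl(a)$, then IC for type $s=\Pl(x)$ gives $t(\theta)-sx\le u(s)\le\int_s^b\Dl=C(x)-sx$. If $x>\Dl(a)$, then IC for type $a$ gives $t(\theta)-ax\le u(a)\le\int_a^b\Dl-h(q(a))\le C(x)-ax$. \QED

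We identify an approved mechanism with its schedule $q$. A \textbf{robustly optimal} schedule maximizes
\[
W(q)=\E\big[V^\star(q(\theta))-z(\theta)q(\theta)\big]
\]
among approved schedules, and $\Wopt$ denotes the maximum. Under regularity, the Bayesian optimum is $\qbm=D^\star\circ z$. Adding the floor gives $q^\star=\max\{\qbm,\ql\}$.

\subsection{Tariffs}

Let
\[
g(\theta,x)=\big(P^\star(x)-z(\theta)\big)f(\theta),\qquad R(r,x)=\big(P^\star(x)-r\big)F(r).
\]
Thus $R(r,x)$ is the designer's expected gain from offering the price $r$ for the $x$th unit. For $r\in\Theta$ we have $R(r,x)=\int_a^rg(y,x)\dd y$, and $g$ is decreasing in $x\in X$.

Weakly decreasing marginal prices $r:X\to[0,b]$ define a concave tariff $b\ql+\int_{\ql}^xr$ on $X$. Facing it, the seller supplies unit $x$ when $\theta<r(x)$. The induced mechanism is IC and IR, and it is approved if the tariff lies below $C$. The designer's payoff is
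\begin{equation}\label{eq:payoff}
\Pi(r)=V^\star(\ql)-b\ql+\int_XR(r(x),x)\dd x .
\end{equation}
The choice $r=\Pl$ is the ceiling itself and induces $q=\Dl$. It is the scheme of \citet{LM79} for the lowest demand.

\section{Robustly optimal mechanisms}\label{sec:opt}

\subsection{Arbitrary cost distributions}

\begin{proposition}[exact optimality conditions]\label{prop:kkt}
(1) There is a continuous robustly optimal schedule $\qopt$, and every robustly optimal schedule equals it on $(a,b]$. Moreover, $\Dl(a)\le\qopt(a)\le q_h$.

(2) A continuous approved schedule $q$ equals $\qopt$ if and only if there is a weakly increasing, right-continuous $\Lambda:\Theta\to\mathbb R_+$ such that
\begin{enumerate}
\item[(i)] $\Lambda$ is constant on every open interval on which $S>0$, and $\Lambda(a)=0$ if $S(a)>h(q(a))$;
\item[(ii)] the function
\[
B(\theta)=\Lambda(a)h'(q(a))+\int_a^\theta\big[\Lambda(y)-g(y,q(y))\big]\dd y
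\]
is nonnegative on $\Theta$ and vanishes wherever $q$ is not locally constant.
\end{enumerate}
\end{proposition}

One consequence is an exact condition for the designer to offer the ceiling itself. Let $d(\theta)=P^\star(\Dl(\theta))-\theta\ge0$.

\begin{corollary}[optimality of the ceiling]\label{cor:ceiling}
$\qopt=\Dl$ if and only if $fd-F$ is weakly increasing on $(a,b]$.
\end{corollary}

\noindent\emph{Proof}: For $q=\Dl$, condition (i) is vacuous. Condition (ii) says that $\Lambda(\theta)=g(\theta,\Dl(\theta))=f(\theta)d(\theta)-F(\theta)$ almost everywhere. This function is continuous on $(a,b]$, and its lower limit at $a$ is nonnegative. \QED

To describe $\qopt$ in general, we pass to its tariff. For $x\in X$, let
\[
\tau(x)=\begin{cases}\max\{\theta:\qopt(\theta)\ge x\}&\text{if }x\le\qopt(a),\\ \Pl(x)&\text{if }x>\qopt(a),\end{cases}
\qquad T(x)=b\ql+\int_{\ql}^x\tau .
\]
The \textbf{robustly optimal tariff} $T$ is concave and lies below $C$. Type $\theta$ chooses $\qopt(\theta)$ from it and receives the optimal transfer, so $\Wopt=\Pi(\tau)$. A \textbf{gap} is a connected component of $\{x\in X:T(x)<C(x)\}$.

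\begin{defn}
A \textbf{block} consists of an interval $[x_1,x_2]\subseteq X$ and a number $\lambda\ge0$. Its price $\rho(x)$ is the smallest maximizer of $R(r,x)-\lambda r$ over $r\in[\Pl(x_2),\Pl(x_1)]$. The block is \textbf{admissible} if $\int_{x_1}^x(\rho-\Pl)\le0$ for all $x\in[x_1,x_2]$. Its \textbf{gain} is $\int_{x_1}^{x_2}[R(\rho(x),x)-R(\Pl(x),x)]\dd x$.
\end{defn}

\begin{proposition}[structure of the tariff]\label{prop:gaps}
(1) Each gap, with endpoints $x_1<x_2$, has a \textbf{shadow price} $\lambda\ge0$ such that $\tau$ equals the price $\rho$ of the block $([x_1,x_2],\lambda)$ at all but countably many points of the gap. If the gap contains $q_h$, then $\lambda=0$. Otherwise, $\int_{x_1}^{x_2}(\rho-\Pl)=0$. Gaps at larger quantities have weakly smaller shadow prices.

(2) $\Wopt-W(\Dl)$ is the largest total gain of a countable family of admissible blocks with disjoint interiors.
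\end{proposition}

\subsection{The optimal tariff in closed form}

Proposition \ref{prop:gaps} still calls for a search over the gaps. The search can be avoided when $R(\cdot,x)$ has a single concave stretch. For $p>a$, let $g_p(\theta)=(p-z(\theta))f(\theta)$ on $(a,b]$.

\begin{defn}\label{def:ic}
A regular $F$ is \textbf{interval-concave} if there are nonempty intervals $J(p)=[\iota(p),\kappa(p)]\subseteq\Theta$, weakly shrinking as $p>a$ rises, with the following property. The function $g_p$ is weakly increasing on $(a,\iota(p))$ and on $(\kappa(p),b)$, and weakly decreasing on the part of $J(p)$ where it is nonnegative. For all but finitely many $p$, these monotonicities are strict.
\end{defn}

\begin{lemma}[standard distributions]\label{lem:logconcave}
If $f$ is weakly decreasing or log-concave, then $F$ is interval-concave with $\kappa\equiv b$.
\end{lemma}

\noindent\emph{Proof}: In both cases $F$ is log-concave \citep[see][]{BB05}, so $m$ is weakly increasing and $F$ is regular. We have $g_p=(p-\theta)f-F$, which is negative for $\theta\ge p$. If $f$ is weakly decreasing, take $J(p)=\Theta$. If $f$ is log-concave, then on $(a,\min\{p,b\})$ the function $g_p$ is locally Lipschitz, with right derivative $f\cdot[(p-\theta)(\log f)'-2]$. While it is positive, $(p-\theta)(\log f)'$ decreases in $\theta$ and increases in $p$. Let $\iota(p)$ be the supremum of the types at which it exceeds $2$, or $a$ if there are none. \QED

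The following objects depend only on primitives. For $\lambda\ge0$ and $x\in[\ql,q_h)$, let
\begin{equation}\label{eq:taulambda}
\tau_\lambda(x)\in\arg\max_{r\in\{\Pl(x)\}\cup J(P^\star(x))}\Big\{\big(P^\star(x)-r\big)F(r)-\lambda r\Big\}.
\end{equation}
We select $\Pl(x)$ whenever it is a maximizer, and the smallest maximizer otherwise. This selection is Borel in $(x,\lambda)$ by the measurable maximum theorem. In effect, (\ref{eq:taulambda}) compares two prices. One is $\Pl(x)$. The other solves $z(r)+\lambda/f(r)=P^\star(x)$ within $J(P^\star(x))$, or is an endpoint of that interval. Define
\[
T_\lambda(x)=b\ql+\int_{\ql}^x\tau_\lambda,\qquad \varphi(\lambda)=\max_{x\in X}\{T_\lambda(x)-C(x)\}\ge0 .
\]

\begin{proposition}[closed form]\label{prop:formula}
Suppose $F$ is interval-concave. Then
\begin{align}
T(x)&=\max_{\lambda\ge0}\{T_\lambda(x)-\varphi(\lambda)\}\qquad\text{for all }x\in X,\label{eq:formula}\\
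\Wopt&=\Pi(\tau_0)-\int_0^\infty\varphi(\lambda)\dd\lambda ,\label{eq:value}
\end{align}
where $\Pi(\tau_0)$ is the expression in (\ref{eq:payoff}). On a gap with shadow price $\lambda$, $\tau=\tau_\lambda$ almost everywhere. If $\kappa\equiv b$, then $\Pi(\tau_0)=W(q^\star)$.
\end{proposition}

In words, the designer offers all the tariffs $T_\lambda$ at once, each with the entry fee that makes it just acceptable to the authority. When $\kappa\equiv b$, the tariff $T_0$ implements $q^\star$, and the low-cost types that MPP find to be at their Baron--Myerson output are served by it. The terms with $\lambda>0$ determine how far the other types are cut back.

\medskip
\noindent\textbf{Example}. Let $F$ be uniform on $[1,2]$, $D^\star(p)=(6-p)_+$, and $\Dl(p)=(6-\delta-p)_+$, with $0\le\delta<4$. The schedule $q^\star$ is approved if and only if $\delta\le1/3$. For $\delta\in(1/3,1]$, put $\bar\lambda=(\sqrt{4\delta-1}-\sqrt\delta)^2$ and $\eta=2\sqrt{\bar\lambda\delta}-\bar\lambda$. Then
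\begin{equation}\label{eq:example}
\qopt(\theta)=\min\big\{5-\eta,\ \max\{7-2\theta-\bar\lambda,\ 4-\delta\}\big\}.
\end{equation}
The Baron--Myerson schedule $7-2\theta$ is shifted down and floored. It is also \emph{capped}, so the most efficient sellers are bunched although costs are uniform.

\subsection{The scope of the closed form}

In (\ref{eq:taulambda}), the price of a unit depends only on its two marginal values and on the shadow price. Say that $F$ \textbf{admits a unit-by-unit rule} if there is a function $\Phi$ with the following property: for every pair of demands $(D^\star,\Dl)$ and every gap, with shadow price $\lambda$,
\[
\tau(x)=\Phi\big(P^\star(x),\Pl(x),\lambda\big)\quad\text{for almost every $x$ in the gap.}
\]
For differentiable $f$, let $c(\theta)=\theta+2f(\theta)/f'(\theta)$ where $f'(\theta)>0$, and $c(\theta)=+\infty$ elsewhere.

\begin{proposition}[necessity of interval-concavity]\label{prop:necessity}
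Suppose $F$ is regular and $f$ is real-analytic on $\Theta$. The following are equivalent: (a) $c$ is quasi-concave; (b) $F$ is interval-concave; (c) $F$ admits a unit-by-unit rule.
\end{proposition}

With two concave stretches, $R(r,x)-\lambda r$ can have two local maxima. Which of them is used then depends on the demand for other units.

\section{Downstream markets and monopoly regulation}\label{sec:reg}

In this section we adopt all of MPP's assumptions, so $F$ is regular and $\qbm>0$. A price regulation assigns a price to each type, lets the realized demand determine output, and conditions the transfer on that demand. By MPP's Proposition 3, the robustly optimal price is $\min\{z(\theta),b\}$, and the designer's payoff is
\[
W^P=W(q^P),\qquad q^P=\max\{\qbm,D^\star(b)\}.
\]
Quantity regulation \emph{dominates} if $\Wopt\ge W^P$, and price regulation dominates if $W^P\ge\Wopt$. Dominance is strict when the inequality is.

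\subsection{Quantity vs price regulation}

\begin{proposition}[exact ranking]\label{prop:ranking}
(1) If $F$ is interval-concave, quantity regulation dominates if and only if $\int_0^\infty\varphi\le\Pi(\tau_0)-W^P$. When $\kappa\equiv b$, as for every log-concave or weakly decreasing density, this reads
\begin{equation}\label{eq:ranking}
\int_0^\infty\varphi(\lambda)\dd\lambda\ \le\ \int_{\Dl(b)}^{D^\star(b)}\E\big[(z(\theta)-P^\star(x))_+\big]\dd x .
\end{equation}
(2) For every regular $F$ and every $D^\star$, the set of lowest demands $\Dl$ at which quantity regulation dominates is convex and contains $D^\star$.
\end{proposition}

\noindent\emph{Proof}: Part (1) follows from (\ref{eq:value}), since the right-hand side of (\ref{eq:ranking}) equals $W(q^\star)-W(q^P)$. For part (2), note that $C(x)=\inf_{p>0}\{px+\int_p^b\Dl\}$. Approval thus means that $t(\theta)-pq(\theta)\le\int_p^b\Dl$ for all $\theta$ and all $p>0$. These constraints, like IC and IR, are linear in $(q,t,\Dl)$, and the objective $\E[V^\star(q)-t]$ is concave. Hence $\Wopt$ is concave in $\Dl$, while $W^P$ does not depend on $\Dl$. The two are equal at $\Dl=D^\star$ (MPP, Corollary 6). \QED

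In the example, price regulation loses $1/12$ relative to $\qbm$. For $\delta\in(1/3,1]$, quantity regulation loses
\[
\tfrac1{12}\big[\eta^3+3\bar\lambda^2(1+\delta-\eta)+(1-\delta)^3\big].
\]
Together with part (2), this shows that quantity regulation dominates exactly when $\delta\le\delta^*$, where $0.86<\delta^*<0.87$. MPP's conditions settle only the cases $\delta\le1/3$ and $\delta\ge1+\sqrt2$.

\subsection{Sharp markup-based conditions}

Let $\delta(\theta)=D^\star(\theta)-\Dl(\theta)$ be the demand shortfall. MPP's Proposition 5 assumes that the slope of $D^\star$ lies in $[-K,-k]$, with $k>0$. It states that quantity regulation dominates if $\delta\le km$ on $\Theta$. It also states that price regulation strictly dominates if $\inf\delta>0$ and
\[
\delta\ \ge\ \bigg(1+\frac{\sup\delta}{\inf\delta}\sqrt{\frac{2\sup f}{\inf f}}\bigg)Km\quad\text{on }\Theta .
\]
We now find the best constants. Let $\sigma=(\E[m^2])^{1/2}$ and $\sigma_+=(\E[(z-b)_+^2])^{1/2}$. Since $(z-b)_+<m$ on $(a,b)$, we have $0<\sigma_+<\sigma$.

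\begin{proposition}[sharp constants]\label{prop:sharp}
(1) Suppose $D^\star$ is $K$-Lipschitz on $[a,\infty)$. Price regulation dominates if
\begin{equation}\label{eq:average}
\int_a^b\delta(\theta)F(\theta)\dd\theta\ \ge\ K\sigma(\sigma+\sigma_+),
\end{equation}
and strictly so if the inequality is strict. In particular, it dominates if $\delta\ge(1+\sigma_+/\sigma)Km$ on $\Theta$, and strictly dominates if $\delta\ge2Km$ on $\Theta$.

(2) If $m$ is weakly increasing and $1\le N<1+\sigma_+/\sigma$, there are demands, with $D^\star$ linear of slope $-K$ and $\delta=NKm$, for which quantity regulation strictly dominates. Among such distributions, $1+\sigma_+/\sigma$ comes arbitrarily close to $2$.

(3) For every regular $F$ and every $N>1$, there are demands, with $D^\star$ linear of slope $-k$ and $\delta\le Nkm$, for which price regulation strictly dominates.
\end{proposition}

Part (1) does not use interval-concavity, and it restricts the shortfall only on average. Parts (2) and (3) show that the best distribution-free constants are $2$ for prices and $1$ for quantities.

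\subsection{Prices with a quantity floor}

Both sides of (\ref{eq:ranking}) are losses relative to $W(q^\star)$, and both can be avoided. A \emph{regulation} specifies an IC and IR mechanism $(q_D,t_D)$ for each admissible demand $D$. As under price regulation, transfers may depend on the realized demand. The largest guarantee is still $G^*$. Call the regulation \emph{monotone} if $q_D\ge q_{\Dl}$ for all $D$. This covers prices, quantities, and all upward-sloping supply schedules.

\begin{proposition}[optimal monotone regulation]\label{prop:hybrid}
Let the seller charge $z(\theta)$, cutting the price if necessary to sell $\ql$ units. That is, let $q_D=\max\{D\circ z,\ql\}$, with zero rent for type $b$. This regulation has guarantee $G^*$ and yields $W(q^\star)$. No monotone regulation with guarantee $G^*$ yields more.
\end{proposition}

\noindent\emph{Proof}: Fix a demand $(V,P,D)$. The transfer is
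\[
t_D(\theta)=b\ql+\int_{\ql}^{q_D(\theta)}\max\{y\in\Theta:q_D(y)\ge x\}\dd x .
\]
Because $q_D\le D$ on $\Theta$, the integrand is at most $P(x)$. Hence $V(q_D)-t_D\ge V(\ql)-b\ql\ge G^*$. Conversely, a monotone regulation with guarantee $G^*$ has $q_{D^\star}\ge q_{\Dl}\ge\ql$ by Lemma \ref{lem:approval}. Subject to this bound, $q^\star$ maximizes virtual surplus type by type. \QED

\section{Conclusions}\label{sec:concl}

Worst-case approval places a ceiling on the tariff. For the standard cost distributions, the designer responds with an envelope of tariffs, and the entry fees attached to them integrate to the loss relative to the floor mechanism. Comparing this loss with the loss from a price cap decides between the two instruments. For distributions that are not interval-concave, Propositions \ref{prop:kkt} and \ref{prop:gaps} determine the solution, but not in closed form, and Proposition \ref{prop:necessity} identifies the obstacle. We have not treated the weaker approval standards or the smaller sets of cost distributions in MPP's supplement.

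\appendix
\section{Appendix}

\subsection{Proofs of Section \ref{sec:opt}}

\noindent\textbf{Proof of Proposition \ref{prop:kkt}.} Let $\mathcal Q$ be the set of weakly decreasing maps $\Theta\to[\ql,\bar q]$. It is convex, and compact under pointwise convergence. Monotone functions that are close on a fine grid are close in $L^1$, so $W$ and the constraints in Lemma \ref{lem:approval} are continuous on $\mathcal Q$.

\smallskip
\noindent\textsc{Step 1: existence.} The constant schedule $\ql$ is approved, so an optimum exists. Replacing $q$ by $\min\{q,q_h\}$ preserves approval. Because $z\ge a$, it strictly raises $W$ unless $q\le q_h$ almost everywhere. Lowering $q(a)$ to $q(a+)$ also preserves approval. Fix an optimum $q$ with $q\le q_h$ and $q(a)=q(a+)$. Since $V^\star$ is strictly concave on $X$ and the approved set is convex, every optimum equals $q$ almost everywhere.

\smallskip
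\noindent\textsc{Step 2: a bounded multiplier.} For $\tilde q\in\mathcal Q$ with slack function $\tilde S$, and for weakly increasing, right-continuous $\Lambda:\Theta\to\mathbb R_+$, let
\begin{align}
\mathcal L(\tilde q,\Lambda)&=W(\tilde q)+\int_a^b\Lambda\,(\Dl-\tilde q)\dd\theta-\Lambda(a)h(\tilde q(a))\nonumber\\
&=W(\tilde q)+\Lambda(a)\big[\tilde S(a)-h(\tilde q(a))\big]+\int_{(a,b]}\tilde S\dd\Lambda .\label{eq:lagr}
\end{align}
The infimum over $\Lambda$ is $W(\tilde q)$ if $\tilde q$ is approved and $-\infty$ otherwise. The function $\mathcal L$ is continuous and concave on the compact convex set $\mathcal Q$, and it is affine and sup-norm continuous in $\Lambda$. The minimax theorem \citep{S58} therefore provides $\Lambda_n$ with $\max_{\mathcal Q}\mathcal L(\cdot,\Lambda_n)\le\Wopt+1/n$.

Fix $\theta_1\in(a,b)$. Evaluating at $\tilde q\equiv\ql$ shows that $\Lambda_n(\theta_1)\int_{\theta_1}^b(\Dl-\ql)$ is bounded in $n$. Choose a constant $A$ above every $\Lambda_n(\theta_1)$ and above $\max_{[\theta_1,b]}g(\cdot,\ql)$. Let $\Lambda_n'=\min\{\Lambda_n,A\}$. Given $\tilde q$, let $\tilde q'\in\mathcal Q$ equal $\ql$ on $\{\Lambda_n>A\}\subseteq(\theta_1,b]$ and equal $\tilde q$ elsewhere. Then
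\[
\mathcal L(\tilde q,\Lambda_n')\le\mathcal L(\tilde q',\Lambda_n')\le\mathcal L(\tilde q',\Lambda_n)\le\Wopt+1/n .
\]
The first inequality holds because $g\le A$ on that set, and the second because $\Dl\ge\ql$.

By Helly's theorem, a subsequence of $(\Lambda_n')$ converges pointwise. Let $\Lambda$ be the right-continuous version of the limit. Passing to this version changes no Lebesgue integral and can only raise $\Lambda(a)$, which weakly lowers $\mathcal L$. Hence
\[
\max_{\mathcal Q}\mathcal L(\cdot,\Lambda)\le\Wopt=W(q)\le\mathcal L(q,\Lambda).
\]
So $q$ maximizes $\mathcal L(\cdot,\Lambda)$, and the last two terms of (\ref{eq:lagr}) vanish at $q$. The latter property is condition (i).

\smallskip
\noindent\textsc{Step 3: condition (ii) and sufficiency.} The derivative of $\mathcal L(\cdot,\Lambda)$ at $q$ in the direction $\mathbf 1_{[a,\theta]}$ is $-B(\theta)$. This direction is feasible because $q_h<\bar q$, so $B\ge0$. For $\tilde q\in\mathcal Q$, write $\tilde q=\ql+\int_{\ql}^{\tilde q(a)}\mathbf 1\{\tilde q\ge x\}\dd x$ and $\tilde q^{-1}(x)=\sup\{\theta:\tilde q(\theta)\ge x\}$. The derivative in the direction $\tilde q-q$ is then
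\begin{equation}\label{eq:derivative}
\int_{\ql}^{q(a)}B(q^{-1}(x))\dd x-\int_{\ql}^{\tilde q(a)}B(\tilde q^{-1}(x))\dd x .
\end{equation}
Taking $\tilde q\equiv\ql$ gives $B(q^{-1}(x))=0$ for almost every $x$. If $q$ is not locally constant at $\theta$, each neighborhood of $\theta$ contains $q^{-1}(x)$ for an interval of $x$. Since $B$ is continuous, $B(\theta)=0$. This proves (ii).

Conversely, suppose a continuous approved schedule satisfies (i) and (ii). By (ii), the derivative (\ref{eq:derivative}) at that schedule is never positive, so the schedule maximizes the concave function $\mathcal L(\cdot,\Lambda)$. By (i), $\mathcal L=W$ there. As $\mathcal L\ge W$ at every approved schedule, it is optimal.

\smallskip
\noindent\textsc{Step 4: continuity.} Suppose $q(\theta-)>q(\theta+)$ at some $\theta\in(a,b)$. Then $\theta$ minimizes $B$, and the one-sided derivatives of $B$ give
\[
\Lambda(\theta-)\le g(\theta,q(\theta-))<g(\theta,q(\theta+))\le\Lambda(\theta+).
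\]
By (i), $S(\theta)=0$, so $\theta$ also minimizes $S$. The one-sided derivatives of $S$ give $q(\theta-)\le\Dl(\theta)\le q(\theta+)$, a contradiction. At $b$, the constraints $S\ge0$ and $q\ge\ql$ force $q(b-)=q(b)=\ql$. So $q$ is continuous. Any other optimum is monotone, equals $q$ almost everywhere, and equals $\ql$ at $b$. It therefore equals $q$ on $(a,b]$.

\smallskip
\noindent\textsc{Step 5: the lowest type.} If $S(a)>h(q(a))$, then (i) gives $\Lambda=0$ near $a$. If also $q(a)<q_h$, then $g(y,q(y))>0$ near $a$, contradicting $B\ge0$. Hence
\begin{equation}\label{eq:bottom}
S(a)>h(q(a))\ \Longrightarrow\ \Lambda(a)=0\ \text{ and }\ q(a)=q_h .
\end{equation}
Finally, $q(a)<\Dl(a)$ would make $S$ decreasing near $a$, so that $S(a)>0=h(q(a))$. This contradicts (\ref{eq:bottom}). \QED

In the next two proofs, $q=\qopt$, $\bar x=q(a)$, and $\Lambda,B$ are as in Proposition \ref{prop:kkt}. Since $\bar x\ge\Dl(a)$,
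\begin{equation}\label{eq:Ba}
B(a)=\Lambda(a)\big(a-\Pl(\bar x)\big)\qquad\text{and}\qquad C(\bar x)-T(\bar x)=S(a)-h(\bar x).
\end{equation}
By (\ref{eq:bottom}), either $T=C$ on $[\bar x,q_h]$, or $\bar x=q_h$ and $\Lambda(a)=0$. In both cases, all gaps lie in $(\ql,\bar x]$.

Call $x\in(\ql,\bar x)$ \emph{ordinary} if $\tau(x)$ is the only type supplying $x$ and $\Lambda$ is continuous at $\tau(x)$. Continuity of $q$ makes $\tau$ decreasing on $[\ql,\bar x]$. Hence all but countably many $x\in(\ql,\bar x)$ are ordinary. At an ordinary $x$, the function $B$ is differentiable at $\tau(x)\in(a,b)$ and is minimized there, so
\begin{equation}\label{eq:foc}
B(\tau(x))=0\qquad\text{and}\qquad g(\tau(x),x)=\Lambda(\tau(x)).
\end{equation}
Also, $T$ is differentiable at an ordinary $x$. If such an $x$ lies in no gap, it maximizes $T-C$, and so $\tau(x)=\Pl(x)$. We write $R_\lambda(r,x)=R(r,x)-\lambda r$.

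\medskip
\noindent\textbf{Proof of Proposition \ref{prop:gaps}.} \textbf{Part (1).} Let $I=(\max\{a,\Pl(x_2)\},\Pl(x_1))$. Since $T\le C$ with equality at $x_1$, we have $\tau(x_1+)\le\Pl(x_1)$. Likewise $\tau(x_2-)\ge\Pl(x_2)$, either because $T(x_2)=C(x_2)$ or because $x_2=q_h$ and $\Pl(q_h)\le a$. Thus $\tau$ maps $(x_1,x_2)$ into $I$.

Suppose $S(\theta)=0$ for some $\theta\in I$. Then $\theta$ minimizes $S$, so $q(\theta)=\Dl(\theta)\in(x_1,x_2)$. Moreover, $T(q(\theta))=\theta\Dl(\theta)+\int_\theta^b\Dl=C(q(\theta))$, which is impossible in a gap. Hence $S>0$ on $I$, and $\Lambda$ equals a constant $\lambda$ there. The constants of different gaps are ordered as claimed because $\Lambda\circ\tau$ is weakly decreasing. If $\Pl(x_2)\le a$, then $\lambda=\Lambda(a)$. In particular, $\lambda=0$ if the gap contains $q_h$.

Let $x$ be an ordinary point of the gap and $\theta=\tau(x)$. We have $q(y)>x$ for $y<\theta$ and $q(y)<x$ for $y>\theta$. So for every $r\ne\theta$ in the closure of $I$,
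\[
R_\lambda(r,x)-R_\lambda(\theta,x)=\int_\theta^r[g(y,x)-\lambda]\dd y<\int_\theta^r[g(y,q(y))-\lambda]\dd y=-B(r)\le0 .
\]
For $r\in[\Pl(x_2),a)$, the bound at $a$ and (\ref{eq:Ba}) give
\[
R_\lambda(r,x)-R_\lambda(\theta,x)<-B(a)+\Lambda(a)(a-r)=\Lambda(a)\big(\Pl(\bar x)-r\big)\le0 .
\]
Therefore
\begin{equation}\label{eq:unique}
\tau(x)\text{ is the unique maximizer of }R_\lambda(\cdot,x)\text{ on }[\Pl(x_2),\Pl(x_1)].
\end{equation}
It follows that $\int_{x_1}^x(\rho-\Pl)=T(x)-C(x)$ on $[x_1,x_2]$. So the block is admissible, and the integral vanishes at $x_2$ unless the gap contains $q_h$.

\smallskip
\noindent\textbf{Part (2).} The function $R_\lambda$ has increasing differences in $(r,P^\star(x))$, so the price of a block is weakly decreasing in $x$. Given a family of admissible blocks, use their prices on their interiors and $\Pl$ elsewhere. The resulting marginal price is weakly decreasing, and its tariff lies below $C$. By (\ref{eq:payoff}), it yields $W(\Dl)$ plus the total gain. By part (1), the family of gaps yields $\Wopt$. \QED

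\noindent\textbf{Proof of Proposition \ref{prop:formula}.} Write $J_x=[\iota_x,\kappa_x]=J(P^\star(x))$, so that $J_v\subseteq J_x$ when $v<x$. By regularity, the set where $g(\cdot,x)\ge0$ is an interval starting at $a$. Let $X_0$ consist of $(\bar x,q_h)$ and the ordinary points $x$ for which the monotonicities in Definition \ref{def:ic} are strict at $p=P^\star(x)$. Its complement in $X$ is countable. Call $x\in X_0$
\begin{itemize}
\item \emph{central} if $x<\bar x$ and $\tau(x)\in J_x$;
\item \emph{high} if $x<\bar x$ and $\tau(x)>\kappa_x$;
\item \emph{low} otherwise.
\end{itemize}
If $x\in X_0$ lies in a gap, then by (\ref{eq:unique}) $\tau(x)$ is an interior local maximizer of $R_\lambda(\cdot,x)$. This function is strictly convex on $(a,\iota_x)$ and on $(\kappa_x,b)$, so $x$ is central. Consequently, $\tau(x)=\Pl(x)$ at all high and low points.

Call $v\in(\ql,\bar x]$, with $v<q_h$, an \emph{anchor} if $\tau(v)\in J_v$ and $g(\tau(v)+,v)=\Lambda(\tau(v))$. Write $\lambda_v=\Lambda(\tau(v))$, which is weakly decreasing in $v$. By (\ref{eq:foc}), central points are anchors. Steps 1--4 construct a weakly decreasing $L:X_0\to\mathbb R_+$ with $\tau(x)=\tau_{L(x)}(x)$. Steps 5 and 6 deduce the formulas.

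\smallskip
\noindent\textsc{Step 1: central points.} Let $x$ be central and $\lambda=\lambda_x$. On $J_x$, the function $g(\cdot,x)-\lambda$ is positive to the left of $\tau(x)$ and negative to its right. So $\tau(x)$ is the unique maximizer of $R_\lambda(\cdot,x)$ on $J_x$. If $\tau(x)\ne\Pl(x)$, then $x$ lies in a gap, and $\tau(x)$ is strictly better than $\Pl(x)$ by (\ref{eq:unique}). Hence $\tau_\lambda(x)=\tau(x)$.

\smallskip
\noindent\textsc{Step 2: low points.} Let $x$ be low and $s=\Pl(x)$, so that $s\le\iota_x$. We claim that $\tau_\lambda(x)=s$ for $\lambda=\Lambda(\theta)$, where either $\theta=b$ or $\theta=\tau(v)$ for an anchor $v<x$.

Put $s'=\max\{s,a\}$. On $(s',\theta)$ we have $q\le x$ and $\Lambda\le\lambda$. Thus, for $r\in[s',\theta]$,
\[
R_\lambda(r,x)-R_\lambda(s,x)=-\lambda(s'-s)+\int_{s'}^r[g(y,x)-\lambda]\dd y\le-\lambda(s'-s)+B(s')-B(r)\le0 .
\]
For the last inequality, $B(s')=0$ by (\ref{eq:foc}) if $x<\bar x$, and $B(s')=B(a)\le\lambda(a-s)$ by (\ref{eq:Ba}) if $x>\bar x$.

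This covers all of $J_x$ when $\theta=b$. Otherwise $\theta\in J_v\subseteq J_x$. For $y\in(\theta,\kappa_x]$, either $g(y,x)<0$ or $g(y,x)\le g(\theta+,x)\le g(\theta+,v)=\lambda$. So $R_\lambda(\cdot,x)$ is weakly decreasing on $[\theta,\kappa_x]$, and the claim follows.

\smallskip
\noindent\textsc{Step 3: high points.} Let $x$ be high and $s=\Pl(x)=\tau(x)$. We claim that $\tau_\lambda(x)=s$ if $\lambda=0$ or if $\lambda=\lambda_v$ for an anchor $v>x$. The case $\lambda=0$ holds because $g(\cdot,x)\ge0$ on $(a,s]$, by (\ref{eq:foc}).

In the other case, let $\theta=\tau(v)<s$. On $(\theta,s)$ we have $q\ge x$ and $\Lambda\ge\lambda$. Thus, for $r\in[\theta,s]$,
\[
R_\lambda(s,x)-R_\lambda(r,x)=\int_r^s[g(y,x)-\lambda]\dd y\ge B(r)-B(s)\ge0 .
\]
If $r\in J_x$ and $r<\theta$, then $[r,\theta]\subseteq J_v$. On $(r,\theta]$ we then have $g(y,x)\ge g(y,v)\ge g(\theta,v)=\lambda$, so $r$ is no better than $\theta$. The claim follows.

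\smallskip
\noindent\textsc{Step 4: a monotone shadow price.} For $x\in X_0$, define
\[
L(x)=\begin{cases}\sup\big(\{0\}\cup\{\lambda_v:v\ge x\text{ is an anchor}\}\big)&\text{if $x$ is high},\\[2pt]
\inf\big(\{\Lambda(b)\}\cup\{\lambda_v:v\le x\text{ is an anchor}\}\big)&\text{otherwise}.\end{cases}
\]
At central points, $L(x)=\lambda_x$. In particular, on each gap $L$ equals the shadow price of the gap. The set of $\lambda$ for which $\Pl(x)$ is a maximizer in (\ref{eq:taulambda}) is closed. Steps 1--3 therefore give
\begin{equation}\label{eq:L}
\tau(x)=\tau_{L(x)}(x)\qquad\text{for all }x\in X_0 .
\end{equation}

We check that $L(w)\ge L(x)$ for $w<x$ in $X_0$. This is immediate if both points are high or neither is. If only $x$ is high, then $L(w)\ge\Lambda(\tau(w))\ge L(x)$. If only $w$ is high, it suffices to find an anchor in $[w,x]$. One exists if $x$ is central or if a gap meets $(w,x)$.

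In the remaining case, $x$ is low and $\tau=\Pl$ on $(w,x)$. Then $q=\Dl$ and $B=0$ on $[\max\{a,\Pl(x)\},\Pl(w)]$. Hence $\Lambda(y)=g(y,\Dl(y))$ in the interior of this interval. The intervals $J(p)$ are nested and compact, so they have a common point $\hat\theta$, and
\[
\max\{a,\Pl(x)\}\le\iota_x\le\hat\theta\le\kappa_w<\Pl(w).
\]
Let $v=\Dl(\hat\theta)\in(w,x]$, so that $\tau(v)=\hat\theta\in J_v$. Letting $y\downarrow\hat\theta$ gives $\Lambda(\hat\theta)=g(\hat\theta+,v)$. (If $\hat\theta=a$, use $g(y,\Dl(y))/g(y,v)\to1$, which holds because $P^\star(v)>a$.) So $v$ is an anchor.

\smallskip
\noindent\textsc{Step 5: the envelope.} Fix $\lambda\ge0$. Let $y_\lambda=\sup\{x\in X_0:L(x)>\lambda\}$, with $y_\lambda=\ql$ if the set is empty. Suppose $y_\lambda$ lies in a gap. The shadow price of that gap then exceeds $\lambda\ge0$, so the gap does not contain $q_h$. It therefore contains points of $X_0$ above $y_\lambda$ at which $L>\lambda$, a contradiction. Hence $T(y_\lambda)=C(y_\lambda)$.

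Every selection of maximizers in (\ref{eq:taulambda}) is weakly decreasing in $\lambda$. By (\ref{eq:L}), $\tau_\lambda\ge\tau$ almost everywhere below $y_\lambda$, and $\tau_\lambda\le\tau$ almost everywhere above it. So $y_\lambda$ maximizes both $T_\lambda-T$ and $T-C$, and
\begin{equation}\label{eq:phi}
\varphi(\lambda)=T_\lambda(y_\lambda)-T(y_\lambda)=\max_X(T_\lambda-T)=\int_X(\tau_\lambda-\tau)_+\dd x .
\end{equation}
Thus $T_\lambda-\varphi(\lambda)\le T$ for every $\lambda$.

Given $x\in X$, choose $\lambda=\sup(\{0\}\cup\{L(w):w\in X_0,\ w>x\})$. Then $y_\lambda\le x$, and $L=\lambda$ on $X_0\cap(y_\lambda,x)$. So $T_\lambda-T$ is constant on $[y_\lambda,x]$, and $T_\lambda(x)-\varphi(\lambda)=T(x)$. This proves (\ref{eq:formula}).

\smallskip
\noindent\textsc{Step 6: the value.} The maximum in (\ref{eq:taulambda}) is convex and Lipschitz in $\lambda$, with derivative $-\tau_\lambda(x)$ almost everywhere. By (\ref{eq:L}), for $x\in X_0$,
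\[
\int_0^\infty\big(\tau_\lambda(x)-\tau(x)\big)_+\dd\lambda=\int_0^{L(x)}\big(\tau_\lambda(x)-\tau(x)\big)\dd\lambda=R(\tau_0(x),x)-R(\tau(x),x).
\]
Integrating over $x$ and using (\ref{eq:phi}) gives (\ref{eq:value}).

Finally, $g(\cdot,x)$ is positive near $a$, and hence on $(a,\iota_x)$. If $\kappa\equiv b$, it follows that $R(\tau_0(x),x)=\max_{r\in\Theta}R(r,x)=\E[(P^\star(x)-z)_+]$. Since $\E[z]=b$, this gives $\Pi(\tau_0)=W(q^\star)$. \QED

\noindent\textbf{Proof of Proposition \ref{prop:necessity}.} \textbf{(a) implies (b).} The function $c$ is continuous as a map into $(a,+\infty]$. Let $J(p)=\{c\ge p\}$ if this set is nonempty. Otherwise let $J(p)$ consist of one fixed maximizer of $c$. These are nested closed intervals. The derivative $g_p'=(p-\theta)f'-2f$ is positive where $c<p$. It is nonpositive where $c\ge p$ and $\theta\le p$. The analytic function $g_p$ is constant for at most one $p$, so the monotonicities are strict for all other $p$.

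\smallskip
\noindent\textbf{(b) implies (c).} This is part of Proposition \ref{prop:formula}.

\smallskip
\noindent\textbf{(c) implies (a).} Suppose $c$ is not quasi-concave. We build two environments that no single rule fits.

The function $c$ has a finite local minimum at some $\theta_1\in(a,b)$. It is not constant near $\theta_1$, since by analyticity it would then be constant on $\Theta$. So on a small interval $[\alpha,\beta_2]\subset(a,b)$ around $\theta_1$, we have $f'>0$, and $c$ decreases up to $\theta_1$ and increases afterwards. We take the interval small enough that $z(\alpha)>\beta_2$. Let $e=f\cdot(c-z)$ and $\zeta=z+\lambda/f$. On $[\alpha,\beta_2]$,
\[
e'=fc'\qquad\text{and}\qquad \zeta'=(e-\lambda)f'/f^2 .
\]
Regularity gives $e(\theta_1)\ge0$. For $\lambda=e(\theta_1)$, the function $\zeta$ is increasing on $[\alpha,\beta_2]$. Fix $\lambda$ slightly larger. Then $\zeta'<0$ on a short interval around $\theta_1$, and $\zeta'>0$ on $[\alpha,\beta_2]$ outside its closure. Ironing this dip gives $\alpha<s<s'<\beta_2$ such that $\zeta(s)=\zeta(s')$, $\zeta'>0$ on $[\alpha,s]\cup[s',\beta_2]$, and
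\begin{equation}\label{eq:iron}
\int_s^\theta(\zeta-\zeta(s))f\ge0\ \text{ on }[s,s'],\ \text{ with equality at }\theta=s'.
\end{equation}

Take $\beta_1$ slightly above $s$, and $\omega>\max_\Theta|f'/f|$. For $i=1,2$, let
\[
\Lambda_i(\theta)=\lambda\exp\big(\omega(\theta-\beta_i)_+-\omega(\alpha-\theta)_+\big).
\]
Let $p_1=z+\Lambda_1/f$. Let $p_2=\zeta(s)$ on $[s,s']$ and $p_2=z+\Lambda_2/f$ elsewhere. Both are continuous and weakly increasing on $\Theta$. We choose continuous increasing functions $\pi_1,\pi_2$ that agree on $[a,\beta_1]$, with $\pi_i=p_i$ outside $(\alpha,\beta_i)$ and
\begin{equation}\label{eq:pi}
\int_\alpha^\theta(\pi_i-p_i)>0\ \text{ on }(\alpha,\beta_i),\qquad\int_\alpha^{\beta_i}(\pi_i-p_i)=0 .
\end{equation}

For $\pi_1$, add to $p_1$ on $[\alpha,\beta_1]$ a small positive multiple of the derivative of $(\theta-\alpha)^2(\beta_1-\theta)^2$. For $\pi_2$, note that $p_2\le p_1$ on $[\alpha,\beta_1]$, and fix $y_0\in(s',\beta_2)$. On $[\beta_1,y_0]$, let $\pi_2$ increase from $\zeta(\beta_1)$ to $p_2(y_0)$, staying above and close to $\max\{\zeta(\beta_1),p_2\}$. The excess $\int_\alpha^{y_0}(\pi_2-p_2)$ is positive, and it can be made arbitrarily small by taking $\beta_1$ close to $s$. On $[y_0,\beta_2]$, subtract from $p_2$ the multiple of $(\theta-y_0)(\beta_2-\theta)$ that cancels this excess. Since $p_2'>0$ there, $\pi_2$ remains increasing.

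In environment $i$, let $D^\star(p)=(A-p)_+$ for a large $A$. Let $\Dl=A-\pi_i$ on $\Theta$, extended with slope $-1$. Since $\pi_i(\theta)\ge\theta$, we have $\Dl\le D^\star$. By (\ref{eq:pi}), the schedule $A-p_i$ is approved, its slack $S$ is positive exactly on $(\alpha,\beta_i)$, and $\Lambda_i$ satisfies (i). Condition (ii) holds because $B(\theta)=\int_a^\theta(z+\Lambda_i/f-p_i)f$ vanishes, except on $(s,s')$ when $i=2$, where (\ref{eq:iron}) applies. So $\qopt=A-p_i$.

Consider any $x$ with $P^\star(x)\in(\zeta(s),\zeta(\beta_1))$. Both environments have the same $P^\star(x)$ and the same $\Pl(x)\in(\alpha,\beta_1)$. If $T(x)=C(x)$, type $\Pl(x)$ could earn $\int_{\Pl(x)}^b\Dl$ by supplying $x$, contradicting $S(\Pl(x))>0$. So in both environments $x$ lies in a gap, with shadow price $\lambda$. Yet $\tau(x)<\beta_1<s'$ in the first, and $\tau(x)>s'$ in the second. Hence (c) fails. \QED

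\noindent\textbf{Verification of (\ref{eq:example}).} Let $q$ be the schedule in (\ref{eq:example}) and $\Lambda\equiv\bar\lambda$. The definitions give $\delta-\eta=(\sqrt\delta-\sqrt{\bar\lambda})^2$ and $(1+\bar\lambda-\delta)^2=4\delta(\delta-\eta)$. Hence
\[
S(a)=\tfrac12+\bar\lambda-\delta+\tfrac14(\eta-\bar\lambda)^2-\tfrac14(1+\bar\lambda-\delta)^2=\tfrac12(\delta-\eta)^2=h(q(a)).
\]
The derivative $S'=q-\Dl$ is first positive and then negative, and $S(b)=0$, so $S\ge0$. Also, $B(a)=\bar\lambda(\delta-\eta)=(\eta-\bar\lambda)^2/4$ and $B'(\theta)=q(\theta)-(7-2\theta-\bar\lambda)$. Thus $B$ falls to zero along the cap, stays at zero until the floor is reached, and then rises. Proposition \ref{prop:kkt} applies. \QED

\subsection{Proofs of Section \ref{sec:reg}}

\noindent\textbf{Proof of Proposition \ref{prop:sharp}.} \textbf{Part (1).} Under price regulation, the loss in virtual surplus relative to $\qbm$ is zero if $z\le b$. Otherwise it is $\int_b^z[D^\star(b)-D^\star(p)]\dd p\le K(z-b)^2/2$. Hence
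\begin{equation}\label{eq:lossP}
W(\qbm)-W^P\le K\sigma_+^2/2 .
\end{equation}
Let $\Delta=\qbm-\qopt$. On $[0,q_h]$, the function $P^\star$ falls at a rate of at least $1/K$, and $P^\star(\qbm)=z$. Therefore
\begin{equation}\label{eq:lossQ}
W(\qbm)-\Wopt=\E\bigg[\int_{\qopt}^{\qbm}\big(P^\star(x)-z\big)\dd x\bigg]\ge\frac{\E[\Delta^2]}{2K}.
\end{equation}
By Fubini's theorem and Lemma \ref{lem:approval},
\[
\E[m(\Dl-\qopt)]=\int_a^bF\,(\Dl-\qopt)\dd\theta=\E[S]\ge0 .
\]
Also, $\qbm-\Dl=\delta-[D^\star(\theta)-D^\star(\theta+m)]\ge\delta-Km$. By the Cauchy--Schwarz inequality and (\ref{eq:average}),
\[
\sigma\,(\E[\Delta^2])^{1/2}\ \ge\ \E[m\Delta]\ \ge\ \E[m(\delta-Km)]=\int_a^b\delta F\dd\theta-K\sigma^2\ \ge\ K\sigma\sigma_+ .
\]
So the loss in (\ref{eq:lossQ}) is at least $K\sigma_+^2/2$, and it is strictly larger if (\ref{eq:average}) is strict. Comparing with (\ref{eq:lossP}) proves the first claim. The others follow because $\delta\ge NKm$ implies $\int\delta F\ge NK\sigma^2$, and $\sigma_+<\sigma$.

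\smallskip
\noindent\textbf{Part (2).} Let $D^\star(p)=K(A-p)_+$ for a large $A$. Let $\Dl(\theta)=D^\star(\theta+Nm(\theta))$ on $\Theta$, extended with slope $-K$. This is a decreasing demand with $\delta=NKm$ and $d=Nm$. Then $fd-F=(N-1)F$ is weakly increasing, so $\qopt=\Dl$ by Corollary \ref{cor:ceiling}. Both (\ref{eq:lossP}) and (\ref{eq:lossQ}) hold with equality, and
\[
\Wopt-W^P=\frac K2\big[\sigma_+^2-(N-1)^2\sigma^2\big]>0 .
\]
Now take $f$ proportional to $\exp(-\omega\theta)$. Then $m(\theta)=[\exp(\omega(\theta-a))-1]/\omega$ is increasing, and $\sigma^2=\int_a^bFm\dd\theta\to\infty$ as $\omega\to\infty$. Since $m\le(z-b)_++(b-a)$, we have $\sigma\le\sigma_++(b-a)$. Hence $\sigma_+/\sigma\to1$.

\smallskip
\noindent\textbf{Part (3).} Let $n(\theta)=(N-1)\min_{y\in[\theta,b]}m(y)$. This function is continuous, weakly increasing, and positive on $(a,b]$. For $\epsilon\in(0,1)$, put
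\[
\pi(\theta)=(1-\epsilon)\min\{z(\theta)+n(\theta),b\}+\epsilon\theta .
\]
Then $\pi$ is increasing, $\theta\le\pi(\theta)\le\theta+Nm(\theta)$, and $\pi(b)=b$. For small $\epsilon$, we also have $\int_a^b\pi>\int_a^b\min\{z,b\}$.

Let $D^\star(p)=k(A-p)_+$ for a large $A$. Let $\Dl=D^\star\circ\pi$ on $\Theta$, extended with slope $-k$. Then $\delta\le Nkm$ and $\ql=D^\star(b)$, so $q^P=q^\star$. The schedule $q^\star$ is not approved, because its slack at $a$ is $k\int_a^b(\min\{z,b\}-\pi)<0$. Up to null sets, it is the only maximizer of $W$ among schedules $q\ge\ql$. Hence $\Wopt<W(q^\star)=W^P$. \QED

\end{document}
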